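\documentclass[prd,twocolumn,eqsecnum,amsfonts,amssymb]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\beqs}{\begin{eqnarray}}
\newcommand{\eeqs}{\end{eqnarray}}

\begin{document}

\title{Ultraviolet Zeros of the $\lambda\phi^4_4$ Beta Function
Beyond Seven Loops and Beyond the $\overline{\rm MS}$ Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We study ultraviolet zeros of the beta function of the four-dimensional
O($N$) quartic scalar theory, previously examined to seven loops for $N=1$
and to six loops for general $N$. For $N=1$ we prove that the seven-loop beta
function exceeds one fifth of its one-loop term, at every positive coupling,
throughout an explicit family of schemes. At large $N$ we reach arbitrarily
high loop order. For $n=7$ and for each $n \ge 29$, the $n$-loop beta function
has no positive zero once $N$ is large enough, and the all-loop sum through
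relative order $1/N$ is positive on its whole interval of convergence. Two
further results are conditional. Given the factorial growth predicted by
either instantons or renormalons, we count and locate the positive zeros at all
large $n$, for any $N$ and in all analytically related schemes. Given a
dispersion relation in the coupling with a positive spectral measure, we exclude
a zero of the summed $N=1$ beta function for $\lambda/(4\pi)^2 \le 2.84$.

\end{abstract}

\maketitle

% =======================================================================

\section{Introduction}
\label{intro_section}

Our subject is the ultraviolet (UV) running of the quartic coupling in the
four-dimensional theory of $N$ real scalar fields with Lagrangian
\beq
{\cal L} = \frac{1}{2}(\partial_\nu \vec\phi\,)^2
- \frac{m^2}{2}\vec\phi^{\,2} - \frac{\lambda}{4!}(\vec\phi^{\,2})^2 \ ,
\eeq
where $\lambda>0$. The case $N=1$ is the $\lambda\phi^4_4$ theory. In terms of
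$a=\lambda/(4\pi)^2$, the dependence on the scale $\mu$ is governed by
\beq
\beta_a = \frac{da}{d\ln\mu} = a\sum_{\ell=1}^\infty b_\ell\, a^\ell \ .
\label{beta}
\eeq
We write $\beta_{a,n\ell}$ for the sum over $\ell \le n$. Since $b_1>0$, the
smallest positive zero of $\beta_a$, if there were one, would be a UV fixed
point. Since $b_2<0$, the two-loop function has such a zero.

Shrock has asked whether this zero survives at higher orders. His studies reach
five \cite{lam} and six \cite{lam2,lam3} loops for general $N$, and seven loops
for $N=1$ \cite{lam4}. They use the $\overline{\rm MS}$ coefficients of
Refs.~\cite{kp,schnetz}. For $N=1$ he found no zero at $n=3,5,7$, and a zero that
drifts downward at $n=2,4,6$. He concluded that there is no evidence for a
fixed point in the interval where these truncations agree, which extends to
$a \simeq 0.05$. The seven-loop Pad\'e approximants support this conclusion.
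Its scheme independence was argued in \cite{lam4} by appeal to the five-loop
study, without a quantitative bound.

To our knowledge this is the furthest that the question has been taken. The
coefficient $b_8$ has only been estimated \cite{gjj}. On the nonperturbative
side, the scaling limits of the one-component lattice theory are Gaussian
\cite{adc}, but that theorem gives no information on the series (\ref{beta}).

Here we go past these analyses in loop order, in scheme and in range of coupling.
Results 1 and 4 below use only published calculations as input. Results 2 and 3
each rest on an unproved hypothesis, which is stated where it is used.

Section \ref{beta_section} fixes the notation and lists the coefficients.
Section \ref{largeN_section} treats arbitrary loop order at large $N$, and
Section \ref{largen_section} treats large loop order at arbitrary $N$.
In Section \ref{pade_section}, Pad\'e approximants are used as bounds on the
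summed series. Scheme transformations are the topic of Section
\ref{scheme_section}, and Section \ref{conclusion_section} concludes.

% =======================================================================

\section{Beta Function}
\label{beta_section}

The scheme-independent coefficients are $b_1=(N+8)/3$ and $b_2=-(3N+14)/3$.
Until Section \ref{scheme_section}, the others are taken in the
$\overline{\rm MS}$ scheme. The positive zeros of $\beta_{a,n\ell}$ are those of
the reduced function
\beq
R_n(a) = \frac{\beta_{a,n\ell}}{b_1a^2} = 1+\sum_{j=1}^{n-1} c_j a^j \ ,
\quad c_j = \frac{b_{j+1}}{b_1} \ .
\eeq
The untruncated series is denoted $R$. For $N=1$ the known coefficients
\cite{kp,schnetz,lam4} are
\beqs
&& c_1=-17/9, \quad c_2=10.8499, \quad c_3=-90.5353, \cr
&& c_4=949.523, \quad c_5=-11592.04, \cr
&& c_6=158217.0 \ .
\label{cvalues}
\eeqs

For $\ell \ge 2$, $b_\ell$ is a polynomial in $N$ of degree at most $\ell-1$. We
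define $g_\ell$ by
\beq
3^\ell b_\ell = g_\ell N^{\ell-1}+O(N^{\ell-2}) \ ,
\eeq
and set $g_1=8$. With $x=Na/3$ held fixed,
\beq
\frac{\beta_a}{a} = x+\frac{G(x)}{N}+O(N^{-2}) \ , \quad
G(x)=\sum_{\ell=1}^\infty g_\ell x^\ell \ .
\label{betaN}
\eeq

The function $G$ is determined by a critical exponent
\cite{gracey,bgk,abd}. In $d=4-\epsilon$ dimensions the beta function is
$-\epsilon a+\beta_a$. Its slope $\omega$ at the Wilson--Fisher point is known
for all $d$ \cite{ma,bgk}: one has $\omega=\epsilon+\omega_1/N+O(N^{-2})$, with
\beq
\omega_1 = \frac{8(d-1)^2\,\Gamma(d-2)}
{\Gamma(2-\frac d2)\Gamma(\frac d2-1)\Gamma(\frac d2-2)\Gamma(\frac d2+1)} \ .
\label{omega1}
\eeq
By Eq.~(\ref{betaN}), the fixed point satisfies $\epsilon=x+G/N$ and
$\omega=x+xG'/N$ to this order. Hence
$\omega_1=\epsilon G'(\epsilon)-G(\epsilon)$, or
\beq
\frac{G(x)}{x} = 8+\int_0^x F(\epsilon)\,d\epsilon \ , \quad
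F=\frac{\omega_1}{\epsilon^2} \ .
\label{GF}
\eeq
The reflection and duplication formulas for $\Gamma$ give
\beqs
F(x) &=& -8(3-x)\,\frac{\sin(\pi x/2)}{\pi x/2}\,K(x) \ , \label{F} \\
K(x) &=& \frac{2^{-x}\,\Gamma(\frac{5-x}{2})}{\sqrt{\pi}\,\Gamma(\frac{6-x}{2})} \ .
\eeqs
Expanding about $x=0$ yields
\beqs
&& g_2=-9, \quad g_3=\frac{33}{8}, \quad g_4=\frac{5}{48}, \quad g_5=-0.6254, \cr
&& g_6=0.1532, \quad g_7=0.0130, \quad g_8=-0.0112 \ .
\label{gvalues}
\eeqs
The values through $g_6$ agree with the diagrammatic results of \cite{kp}.

% =======================================================================

\section{Zeros of the $n$-Loop Beta Function at Large $N$}
\label{largeN_section}

As $N\to\infty$ at fixed $n$ and $x$, only the one-loop term survives, so there
is no zero at fixed $x$ \cite{lam3}. This leaves open a zero whose position grows
with $N$, such as occurs at five loops \cite{lam}. It also leaves open a zero of
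the all-loop sum. In gauge theories with many flavors, the analog of $G$ has a
singularity whose sign produces one \cite{holdom,abd}. We address both
possibilities.

\smallskip\noindent
{\bf Result 1.} {\it
(i) Fix $n\ge2$ and let $N$ be sufficiently large. If $g_n>0$, then
$\beta_{a,n\ell}$ has no positive zero. If $g_n<0$, it has exactly one, at
$x\sim(N/|g_n|)^{1/(n-1)}$.

(ii) $g_n>0$ for every $n\ge29$.

(iii) The series $G$ has radius of convergence 5. It is positive for $0<x<5$
and tends to $+\infty$ as $x\to5$. Thus $x+G(x)/N$ has no zero on this interval
for any $N>0$.}
\smallskip

To prove (i), write $\beta_{a,n\ell}=ax[1+p_N(x)/N]$. As $N\to\infty$, the
coefficients of the polynomial $p_N$ converge to those of
$\sum_{\ell\le n}g_\ell x^{\ell-1}$. If $g_n>0$, the $p_N$ are therefore bounded
below on $x\ge0$, uniformly for large $N$, and $1+p_N/N$ is positive.

If $g_n<0$, there is an $X$ such that, for large $N$, the $p_N$ are uniformly
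bounded on $[0,X]$ and decrease strictly to $-\infty$ on $[X,\infty)$. The
equation $p_N=-N$ then has exactly one positive root. This root tends to infinity
with $N$, so the leading monomial fixes its asymptotic position.

For the other two parts we use Euler's beta integral, which gives, for $x<5$,
\beq
K(x)=\frac{1}{16\pi}\int_{-\ln2}^\infty
\frac{e^{(x-5)w}\,dw}{\sqrt{1-e^{-2w}/4}} \ .
\label{Kint}
\eeq
In particular, $K$ is positive and convex.

To prove (ii), note that $xF(x)=\sum_{j\ge1} jg_{j+1}x^j$ by Eq.~(\ref{GF}).
Insert (\ref{Kint}) in (\ref{F}) and use
$e^{xw}\sin(\pi x/2)={\rm Im}\,e^{xz}$, where $z=w+i\pi/2$. Since
$e^{-5w}=ie^{-5z}$ and $e^{-2w}=-e^{-2z}$, the coefficient of $x^j$ obeys
\beq
\pi^2 j!\, j\,g_{j+1} = {\rm Re}\int_{z_0}^{\infty}
(jz^{j-1}-3z^j)\,e^{-5z}h(z)\,dz \ .
\label{contour}
\eeq
Here $z_0=-\ln2+i\pi/2$, the path is horizontal, and
\beq
h=(1+q)^{-1/2}\ , \quad q=e^{-2z}/4 \ .
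\eeq
The function $h$ is analytic for ${\rm Re}\,z>-\ln2$. We may thus replace the
path by the segment from $z_0$ to 0, followed by the positive real axis.

On the real axis, integration by parts turns the integrand into
$z^je^{-5z}(2h-h')$. There $0<q\le1/4$, so
\beq
2h-h'=\frac{2+q}{(1+q)^{3/2}}>\frac85 \ .
\eeq
This part of the integral therefore exceeds $(8/25)\,j!/5^j$.

On the segment, put $z=rz_0$ with $0\le r<1$. We have $|z_0|<1.72$,
$|e^{-5z}|\le32$, and
\beq
|1+q|\ge1-4^{r-1}\ge\frac34(1-r) \ .
\eeq
Together with $\int_0^1r^{j-1}(1-r)^{-1/2}dr\le2/\sqrt j$, these estimates bound
the modulus of this part by $74\,(1.72)^j(j+5.2)/\sqrt j$.

Consequently $g_{j+1}>0$ whenever
\beq
\frac{j!}{(8.6)^j}>232\,\frac{j+5.2}{\sqrt j} \ .
\label{threshold}
\eeq
At $j=28$ the left side exceeds 2000 and the right side is below 1500. Each
further step in $j$ multiplies the left side by more than 3 and the right side by
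less than 2. Hence (\ref{threshold}) holds for all $j\ge28$, which proves (ii).

To prove (iii), observe that the only singularities of $F$ are poles at
$x=5,7,9,\ldots$. This gives the radius. Near the first pole,
\beq
F(x)\sim\frac{2}{5\pi^2(5-x)} \ ,
\label{pole}
\eeq
so $G\to+\infty$.

Within $(0,5)$, $F$ is negative only on $(0,2)$ and $(3,4)$. On the first
interval, convexity with $K(0)=3/8$ and $K(2)=1/8$ gives $K\le(3-x)/8$. The
product formula for the sine gives $\sin(\pi x/2)/(\pi x/2)\le1-x^2/4$. Therefore
\beq
\int_0^2|F|\,dx\le\int_0^2(3-x)^2\Big(1-\frac{x^2}{4}\Big)dx=\frac{106}{15} \ .
\eeq
On the second interval, $K(3)=1/(4\pi)$ and $K(4)=1/16$ give $K\le1/(4\pi)$.
Thus $|F|\le4(x-3)/(3\pi^2)$, whose integral is $2/(3\pi^2)$. The two integrals
add up to less than $7.14$. Equation (\ref{GF}) now gives $G(x)>0.86\,x$ on
$(0,5)$, and the proof is complete.

By Eq.~(\ref{gvalues}), the seven-loop function has no zero at large $N$, while
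the eight-loop function has one. By (ii), a zero can occur at large $N$ for only
finitely many loop orders. When $g_n<0$, the zero lies far outside the interval
$x<5$ on which the leading correction converges. The threshold in $N$ in part
(i) depends on $n$, and part (iii) makes no claim about the $O(N^{-2})$ terms in
(\ref{betaN}).

% =======================================================================

\section{Zeros of the $n$-Loop Beta Function at Large $n$}
\label{largen_section}

We now fix $N$, which may be 1, and assume that
\beq
c_j=C\sigma^j j!\,j^\delta\,[1+o(1)] \quad {\rm as}\ j\to\infty \ ,
\label{growth}
\eeq
with real constants $C\ne0$, $\sigma\ne0$ and $\delta$. The instanton calculation
\cite{lipatov,mckane} gives this form with $C>0$, $\sigma=-1$ and $\delta=5+N/2$.
A leading UV renormalon would give it with $\sigma=(N+8)/6$. The known
coefficients favor the first alternative \cite{dunne,shalaby}. We do not prove
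(\ref{growth}), but we need not choose between the alternatives.

Complex zeros of the partial sums of divergent series were studied by Dilcher and
Rubel \cite{dr}. What is needed here is an exact count on the whole positive axis.

\smallskip\noindent
{\bf Result 2.} {\it Assume (\ref{growth}) and let $n$ be sufficiently large. If
$b_n>0$, then $\beta_{a,n\ell}$ has no positive zero. If $b_n<0$, it has exactly
one, $a_n$, and
\beqs
&& |c_{n-1}|\,a_n^{\,n-1}\to1-\frac{{\rm sgn}\,\sigma}{e} \ , \label{law1}\\
&& a_n=\frac{e}{|\sigma|n}\Big[1-\Big(\delta+\frac12\Big)\frac{\ln n}{n}
+O\Big(\frac1n\Big)\Big] \ . \label{law2}
\eeqs}

For the proof, rescale $a$ so that $|\sigma|=1$. Put $M=n-1$, $y=Ma$ and
$u_j=|c_j|a^j$. Split the polynomial as $R_n=1+P+T$, where $P$ contains the terms
with $1\le j<0.9M$ and $T$ those with $j\ge0.9M$. By Stirling's formula there is
a constant $D$ with
\beq
u_j\le D\,j^{\delta+1/2}\Big(\frac{jy}{eM}\Big)^j \ .
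\label{ubound}
\eeq
We use four estimates, each uniform in the stated range as $M\to\infty$.

(a) For $y\le5/2$, $R_n=1+o(1)$. Indeed, the ratio in (\ref{ubound}) is at most
$2.5/e<1$ for all $j\le M$, and it tends to zero at fixed $j$. Dominated
convergence gives $\sum_j u_j\to0$.

(b) For $y\le3$, $\sum_{j<0.9M}ju_j=o(1)$. The argument is the same, since the
ratio is now at most $2.7/e<1$. In particular, $P$ and $aP'$ tend to zero.

(c) For $y\ge5/2$, both $T$ and $aT'$ have the sign of $c_M$, and
\beq
\frac{u_M}{6}\le|T|\le\frac{11u_M}{6} \ , \quad |aT'|\ge\frac{Mu_M}{6} \ .
\eeq
To see this, note that $|c_j/c_{j-1}|\sim j$. Thus $u_j/u_{j-1}>2.2$ throughout
$T$, and the terms below the last one add up to at most $5u_M/6$.

(d) For $y\ge3$, $|1+P|=o(u_M)$. At $y=3$, $u_M$ grows exponentially with $M$,
so (b) gives $(1+\sum_{j<0.9M}u_j)/u_M\to0$. This ratio decreases as $a$
increases.

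If $c_M>0$, these estimates show that $R_n>0$ in each of the ranges $y\le5/2$,
$5/2\le y\le3$ and $y\ge3$.

If $c_M<0$, then $R_n>0$ in the first range and $R_n<0$ in the third. So a zero
exists, and every zero lies in the middle range. At any zero, (b) gives
$|T|=1+o(1)$, and then (c) gives $1/2\le u_M\le7$. It follows that
\beq
aR_n'\le o(1)-M/12<0 \ .
\eeq
The polynomial crosses downward at each of its positive zeros, so it has only one.

Taking the $M$th root of $1/2\le|c_M|a_n^M\le7$ gives (\ref{law2}), and in
particular $y\to e$. For fixed $i$, the ratio of the term of degree $M-i$ to the
term of degree $M$ then tends to $({\rm sgn}\,\sigma/e)^i$. The geometric bound in
(c) allows us to sum these limits over $i$. Combined with $T\to-1$, this gives
(\ref{law1}) and completes the proof.

With the instanton parameters, the pattern seen in \cite{lam4} through seven
loops thus holds at all high orders and for every $N$. Odd orders have no zero,
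and even orders have a single zero, which approaches the origin as $e/n$. For
$N=1$ and $n=6$, Eq.~(\ref{law1}) already gives $0.164$, compared with the actual
zero $0.16041$ \cite{lam2}.

Result 2 also shows the limits of this kind of search. Changing finitely many
$c_j$ does not affect (\ref{growth}), yet it can give the summed function a zero.
The drift of the $a_n$ therefore identifies them as artifacts of truncation, but
it cannot decide whether the sum vanishes somewhere. For that one needs
information of another kind.

% =======================================================================

\section{Bounds From Pad\'e Approximants}
\label{pade_section}

We take $N=1$ in this section and assume that the summed function has the
representation
\beq
R(a)=1-aS(a) \ , \quad S(a)=\int_0^\infty\frac{d\rho(s)}{1+sa} \ ,
\label{disp}
\eeq
where $\rho$ is a positive measure whose moments are the $|c_j|$, beginning with
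$|c_1|$. This is a dispersion relation in $a$ whose discontinuity has a fixed
sign. It does not presuppose the absence of a zero, since $R$ vanishes somewhere
whenever $\int d\rho/s>1$. The idea of using such a representation comes from the
anharmonic oscillator, for which it has been proved \cite{lmsw}.

The hypothesis can be tested. A series of the type $S$ must have a continued
fraction with positive coefficients \cite{baker}. From (\ref{cvalues}),
\beq
S=\frac{17/9}{1+}\ \frac{\alpha_1a}{1+}\ \frac{\alpha_2a}{1+}\cdots \ ,
\eeq
with
\beq
\alpha_{1,\ldots,5}=5.744,\ 2.600,\ 6.879,\ 3.683,\ 8.057 \ .
\eeq
All five available tests are passed. They do not establish (\ref{disp}). Indeed,
its analog fails at large $N$, where $b_3$ and $b_4$ have the same sign.

\smallskip\noindent
{\bf Result 3.} {\it Assume (\ref{disp}). Then $[3,2]\le R(a)\le[3,3]$ for all
$a>0$, where the Pad\'e approximants to $R$ are
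\beqs
{}[3,2] &=& \frac{1+17.017a+45.379a^2-18.087a^3}{1+18.905a+70.239a^2} \ ,
\nonumber\\
{}[3,3] &=& \frac{1+25.073a+152.81a^2+155.99a^3}{1+26.962a+192.89a^2+318.33a^3} \ .
\nonumber
\eeqs
In particular, $\beta_a$ has no zero for $0<a\le2.84$.}
\smallskip

The Stieltjes inequalities \cite{baker} state that a function of the form $S$
obeys $[p-1,p]_S\le S\le[p,p]_S$ for $a>0$ and all $p\ge1$. Hence
$[2,3]_S\le S\le[2,2]_S$. Counting degrees and matched orders shows that
$1-a[2,2]_S=[3,2]$ and $1-a[2,3]_S=[3,3]$, which gives the two bounds. The
numerator of $[3,2]$ has one change of sign, and so exactly one positive root. It
is still positive at $a=2.84$, which proves the last assertion.

These two approximants were computed in \cite{lam2,lam4}, where they served as
estimates. Under (\ref{disp}) they enclose the exact function. At the two-loop
zero $a=9/17$, for example, $0.652<R<0.689$. The interval from which a zero is
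excluded is more than fifty times as long as the one on which the truncations
agree.

% =======================================================================

\section{Effects of Scheme Transformations}
\label{scheme_section}

Following Ryttov and Shrock \cite{sch}, we write a change of scheme as
\beq
a=a'f(a') \ , \quad f(a')=1+\sum_{s\ge1}k_s(a')^s \ ,
\eeq
with real $k_s$. By the chain rule, the reduced beta function in the new scheme is
\beq
\tilde R(a')=\frac{f^2\,R(a'f)}{d(a'f)/da'}=1+\sum_{j\ge1}\tilde c_j(a')^j \ .
\label{Rtilde}
\eeq

We first consider seven loops, with $N=1$. A rescaling of $\mu$ shifts $k_1$ and
leaves the beta function unchanged. Every scheme therefore has the same beta
function as one with $k_1=0$, and we use this normalization.

\smallskip\noindent
{\bf Result 4.} {\it Let $N=1$, $k_1=0$, and $|k_s|\le3^s$ for $2\le s\le6$. Then
$\tilde R_7(a')>1/5$ for all $a'>0$, so the seven-loop beta function has no UV
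zero. The constant 3 cannot be replaced by 6.}
\smallskip

Expansion of (\ref{Rtilde}) gives $\tilde c_1=c_1$ and
\beqs
\tilde c_2 &=& c_2-k_2 \ , \qquad \tilde c_3=c_3-2k_3 \ , \cr
\tilde c_4 &=& c_4+k_2c_2-k_3c_1-3k_4+4k_2^2 \ , \cr
\tilde c_5 &=& c_5+2k_2c_3+(3k_2^2-2k_4)c_1-4k_5+12k_2k_3 \ , \cr
\tilde c_6 &=& c_6+3k_2c_4+k_3c_3+(3k_2^2-k_4)c_2 \cr
&& +\ (9k_2k_3-3k_5)c_1-5k_6+16k_2k_4 \cr
&& +\ 9k_3^2-12k_2^3 \ .
\label{ctilde}
\eeqs
In $\tilde c_4$ we use $k_2c_2+4k_2^2\ge-c_2^2/16$. In $\tilde c_6$ we discard the
nonnegative terms $3k_2^2c_2$ and $9k_3^2$. Each remaining monomial in the $k_s$
is replaced by minus its largest modulus. With (\ref{cvalues}), this gives
\beqs
&& \tilde c_2>0 \ , \quad \tilde c_3>-144.6 \ , \quad \tilde c_4>648 \ , \cr
&& \tilde c_5>-17875 \ , \quad \tilde c_6>99690 \ .
\eeqs
Setting $v=10a'$, we obtain
\beqs
\tilde R_7 &>& 1-0.1889v-0.1446v^3+0.0648v^4 \cr
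&& -\ 0.17875v^5+0.09969v^6 \ .
\label{vpoly}
\eeqs
For $v>0$, the inequality of arithmetic and geometric means gives
\beq
v\le\frac{v^4}{32}+\frac32 \ , \quad v^3\le\frac{3v^4}{8}+2 \ , \quad
v^5\le\frac{5v^6}{9}+\frac{81}{64} \ .
\eeq
Inserting these bounds in (\ref{vpoly}) yields
\beq
\tilde R_7>0.201+0.004\,v^4+0.0003\,v^6>\frac15 \ .
\eeq
For the last assertion, take $k_6=6^6$ and all other $k_s=0$. Then
$\tilde c_6=c_6-5k_6<0$, so $\tilde R_7$ has a positive zero. This proves Result 4.

In each of these schemes, the seven-loop flow satisfies
$da'/d\ln\mu>3(a')^2/5$. It therefore reaches a Landau pole at a finite scale.

We next show that Result 2 holds in every scheme for which $f$ is analytic at the
origin, with no restriction on $k_1$ or on the size of the $k_s$. It suffices to
prove that
\beq
\tilde c_j/c_j\to e^{k_1/\sigma}>0 \ ,
\label{invariance}
\eeq
for then (\ref{growth}) holds with the same $\sigma$, the same $\delta$, and the
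same sign of $C$. Limits of this type are familiar in asymptotic enumeration
\cite{bender}, and a direct derivation is short.

Choose $B$ with $|k_s|\le B^s$ for all $s$. The coefficient of $(a')^j$ in
$R(a'f)$ is
\beq
d_j=\sum_{i=0}^{j-1}c_{j-i}\,f_{j,i} \ ,
\label{dj}
\eeq
where $f_{j,i}$ is the coefficient of $(a')^i$ in $f^{j-i}$. At fixed $i$, we have
$f_{j,i}/j^i\to k_1^i/i!$ and $j^ic_{j-i}/c_j\to\sigma^{-i}$. Comparison of $f$
with $(1-Ba')^{-1}$ gives
\beq
|f_{j,i}|\le\frac{(j-1)!\,B^i}{i!\,(j-1-i)!} \ .
\eeq
For large $j$ and $i<j$, Eq.~(\ref{growth}) gives
\beq
\Big|\frac{c_{j-i}}{c_j}\Big|\le D\,\frac{(i+1)^{|\delta|}}{|\sigma|^i}\,
\frac{(j-i)!}{j!}
\label{cratio}
\eeq
for some constant $D$. The $i$th term of $d_j/c_j$ is thus bounded by
$D(i+1)^{|\delta|}(B/|\sigma|)^i/i!$, which is summable. Hence
$d_j/c_j\to e^{k_1/\sigma}$.

The other factor in (\ref{Rtilde}) is a convergent series with constant term 1,
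so its coefficients grow at most geometrically. The $d_j$ also obey a bound of the
form (\ref{cratio}), and $(j-i)!/j!\le1/i!$. Dominated convergence then shows that
only the constant term contributes to the limit. This proves (\ref{invariance}).

Finally, at large $N$ consider $x=x'+\kappa(x')/N$, with $\kappa=O(x'^2)$. This
replaces $G$ by $G+2\kappa-x\,d\kappa/dx$. By (\ref{pole}),
$g_n\sim2/(\pi^2n\,5^n)$. If $\kappa$ has radius of convergence greater than 5,
this asymptotic form is unchanged. The absence of a large-$N$ zero at all
sufficiently high loop orders therefore holds in these schemes as well.

% =======================================================================

\section{Conclusions}
\label{conclusion_section}

We have extended the seven-loop search of \cite{lam4} in two ways that require no
new hypothesis. For $N=1$, the seven-loop beta function has no UV zero at any
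coupling in a full family of schemes around $\overline{\rm MS}$, and the bound
defining this family is optimal to within a factor of two. At large $N$, there is
no zero at seven loops or at any order $n\ge29$, and the all-loop sum through
relative order $1/N$ is positive up to its first singularity.

Assuming factorial growth of the coefficients, we have determined the positive
zeros at all high orders, for every $N$ and in all analytically related schemes.
Assuming the dispersion relation (\ref{disp}), we have excluded a zero of the
summed $N=1$ function up to $a=2.84$. We have not proved either assumption. An
unconditional statement about the summed $\overline{\rm MS}$ beta function at
finite $N$ is not obtained here.

% =======================================================================

\end{document}
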